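# The minimax size of the null training sample in semi-supervised multiple testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In semi-supervised multiple testing, $m$ hypotheses are tested against a null distribution that is known only through a sample of size $n$. We determine how large $n$ must be for some procedure to control the false discovery rate (FDR) at level $\alpha$ while making, with probability $1-\delta$, as many true discoveries as the oracle Benjamini–Hochberg (BH) procedure at level $\alpha(1-\eta)$. Mary and Roquain located the transition at $n\asymp m$. Their bounds do not match in $\alpha$, $\eta$ or $\delta$, and their refinement to $k$ detectable alternatives concerns the empirical BH procedure only. First, we prove that their boundary $m/(\alpha k)$ applies to every procedure. Second, we find the order of the minimal $n$ in all five parameters. For $\alpha,\eta,\delta\le 1/4$ it is $m\log(1/\delta)/(\alpha(k+1)(\eta+\delta)^2)$. Third, we find the exact leading constant as $\delta\to0$, uniformly in $m$ and $k$. The empirical BH procedure has the optimal order when $\eta\ge\delta$, but in general not the optimal constant. For $\eta=0$ it fails at every sample size, although the problem is solvable.

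## 1 Introduction

### 1.1 Background

In novelty detection and in Monte Carlo testing, the null distribution is often available only through a *null training sample* (NTS) of size $n$. The standard method ranks each of the $m$ test statistics within the NTS and passes the resulting empirical, or conformal, $p$-values to the procedure of Benjamini and Hochberg (1995). We denote it by $\widehat{\mathrm{BH}}_\alpha$. The oracle procedure, which uses the true $p$-values, is denoted by $\mathrm{BH}^*_\alpha$.

Mary and Roquain (2022), hereafter [MR], asked when an FDR controlling procedure can match the true discoveries of $\mathrm{BH}^*_{\alpha(1-\eta)}$ with probability $1-\delta$. They proved that $\widehat{\mathrm{BH}}_\alpha$ does so when
$$n\gtrsim \frac{m\log(2/\delta)}{\alpha\,\eta^2\max(1,k)},$$
where $k$ is a number of alternatives that the oracle detects. Their optimality theorem ([MR], Theorem 5.1) is a lower bound for all procedures. It treats $k=0$, is informative only for $n<\alpha^{3/2}m/8$, and does not grow as $\eta$ or $\delta$ decreases. The present paper closes this gap.

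### 1.2 Contributions

First, we show that every FDR controlling procedure has failure probability
$$\delta\ge 1-2\alpha-\alpha(k+1)n/m$$
(Theorem 3.1). For $\eta=1$, where only infinitely strong signals have to be found, we solve the problem exactly for all $n,m,k$.

Second, we give matching upper and lower bounds on the minimal $n$ (Theorem 3.2). They hold for all $m$, $k$ and $\eta$, and all $\alpha,\delta$ away from the trivial region $\alpha+\delta\ge1$.

Third, we identify the minimal $n$ up to a factor $1+o(1)$ as $\delta\to0$. Under the usual requirement on the worst-case FDR, the result is uniform in $m$, $k$ and $\alpha$ (Theorem 4.1). For instance, if $k=0$ and $\eta,\delta\to0$, the minimal size is equivalent to
$$\frac{2m\log(1/\delta)}{\alpha(\eta+\delta)^2}\left(\mathbb E\sqrt{\frac1K-\frac\alpha m}\right)^2,$$
where $K$ is the number of BH rejections under the full null, conditioned to be positive. If the FDR must stay below that of the oracle for every distribution, the constant is different. We compute it for fixed $\alpha,\eta$ and $m\to\infty$ (Theorem 4.3).

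### 1.3 Related works

**FDR of the empirical BH procedure.** The bound $\alpha m_0/m$, where $m_0$ is the number of true nulls, is due to Weinstein et al. (2017), Bates et al. (2023) and [MR]. Marandon et al. (2024) gave an exact expression that contains the two-sided FDR bound of [MR]. Our Lemma A.1(b) is their leave-one-out argument, written for general critical values.

**Power and size of the NTS.** Marandon et al. (2024) and Gazin (2024) study the power of BH with conformal $p$-values. Deng and Fu (2026) study how far smoothed conformal $p$-values can compensate for a small NTS. These results concern specific procedures. To our knowledge, the lower bound of [MR] over all procedures had not been improved.

**Tools.** The use of Ramsey's theorem to reduce a rule to one based on ranks is classical (Moran et al., 1985), and appears in online conformal prediction in Gui et al. (2026). The role of the monotonicity of $t_j/j$ for step-up critical values $t_j$ goes back to Benjamini and Yekutieli (2001). Calibration at Dirac-uniform configurations is developed in Finner et al. (2009). Our critical values are Kullback–Leibler boundaries in the spirit of Berk and Jones (1979). It is known that the FDR can be lowered by adding rejections (Finner and Roters, 2001), and that optimal FDR rules may abstain (Heller and Rosset, 2021). Both effects appear in our optimal procedures.

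### 1.4 Organization of the paper

Section 2 gives the setting. Section 3 establishes the phase transition and Section 4 the optimal constants. Section 5 discusses what remains open. Appendices A and B contain auxiliary results, and Appendices C and D the main proofs.

## 2 Preliminaries

### 2.1 Setting

We observe $Z=(Y_1,\dots,Y_n,X_1,\dots,X_m)$ with distribution $P=P_0^{\otimes n}\otimes P_1\otimes\dots\otimes P_m$, where all the $P_i$ are continuous distributions on $\mathbb R$. Let $\mathcal P$ be this model. Write $\mathcal H_0=\{i:P_i=P_0\}$ and $m_0=|\mathcal H_0|$, and let $\mathcal H_1$ be the complement of $\mathcal H_0$.

With $F_0(x)=P_0([x,\infty))$, the oracle $p$-values are $p_i=F_0(X_i)$, and the $U_l=F_0(Y_l)$ are i.i.d. uniform on $[0,1]$. Almost surely,
$$N_i:=1+\#\{l:Y_l\ge X_i\}=1+\#\{l:U_l\le p_i\}.$$

Throughout, $\alpha,\delta\in(0,1)$ and $0\le k<m$. We take $\eta\in[0,1)$, except in Theorem 3.1. We write
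$$\alpha'=\alpha(1-\eta),\qquad \bar\alpha=\frac{\alpha}{1-\delta},\qquad \sigma=1-(1-\eta)(1-\delta),\qquad L=\log(1/\delta),$$
$$q_j=\alpha'j/m,\qquad \kappa=k+1,\qquad k_1=k\vee1 .$$
The Bernoulli and Poisson divergences are
$$\mathrm{kl}(t,q)=t\log\frac tq+(1-t)\log\frac{1-t}{1-q},\qquad D(t,q)=t\log\frac tq-t+q.$$

### 2.2 Step-up procedures

Given critical values $t_1\le\dots\le t_m$ and a list of at most $m$ numbers, the *step-up count* $J$ is the largest $j$ such that at least $j$ of the numbers are $\le t_j$, and is $0$ if there is no such $j$. The step-up procedure rejects the $J$ smallest numbers.

The oracle $\mathrm{BH}^*_{\alpha'}$ applies this rule to $(p_i)$ with critical values $q_j$. For integers $0\le c_1\le\dots\le c_m$, the procedure $\widehat{\mathrm{SU}}(c)$ applies it to $(N_i)$ with critical values $c_j$. The choice $c_j=\lfloor(n+1)\alpha j/m\rfloor$ gives $\widehat{\mathrm{BH}}_\alpha$.

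For $s+v\le m$, let $J_{s,v}(t)$ be the step-up count of a list of $s$ zeros and $v$ independent uniform variables.

### 2.3 Criteria

A procedure $R$ is a measurable, possibly randomized, map from $Z$ to subsets of $\{1,\dots,m\}$. Its false discovery proportion (FDP) is $|R\cap\mathcal H_0|/(1\vee|R|)$, with expectation $\mathrm{FDR}(P,R)$. The distributions with $k$ detectable alternatives form the class
$$\mathcal P^k=\{P\in\mathcal P:\ |\mathcal H_1\cap \mathrm{BH}^*_{\alpha'}|\ge k\ \text{ a.s.}\},$$
so that $\mathcal P^0=\mathcal P$. The power requirement is
$$\mathbb P\big(|R\cap\mathcal H_1|<|\mathrm{BH}^*_{\alpha'}\cap\mathcal H_1|\big)\le\delta\quad\text{for all }P\in\mathcal P^k.\tag{Pow}$$
The FDR of $R$ can be compared with that of $\mathrm{BH}^*_\alpha$ in the worst case or pointwise:
$$\mathrm{FDR}(P,R)\le\alpha(m-k)/m\quad\text{for all }P\in\mathcal P^k,\tag{Worst}$$
$$\mathrm{FDR}(P,R)\le\alpha m_0/m\quad\text{for all }P\in\mathcal P.\tag{Point}$$
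Clearly (Point) implies (Worst). For $k=0$, (Worst) is ordinary FDR control at level $\alpha$. For $k=0$, (Point) and (Pow) are the two mimicking conditions of [MR], Section 5, with $\delta_1=0$ and $\delta_2=\delta$.

**Definition 2.1.** Let $n_{\mathrm w}$ be the smallest $n\ge1$ for which some procedure satisfies (Pow) and (Worst). Define $n_{\mathrm p}$ in the same way with (Point). Thus $n_{\mathrm w}\le n_{\mathrm p}$.

## 3 Phase transition

### 3.1 General lower bound

Let $f(0)=0$ and $f(v)=v/(v+k)$ for $v\ge1$. Order $n$ training items and $m-k$ test items uniformly at random, and let $G$ be the number of test items that precede all the training items.

**Theorem 3.1.** *Let $\eta,\delta\in[0,1]$. If a procedure satisfies (Pow) and has FDR at most $a$ on $\mathcal P^k$, then*
$$(1-\delta)\,\mathbb E f(G)\le a.\tag{1}$$
*For $\eta=1$, condition (1) is also sufficient for such a procedure to exist. For $k=0$ it reads $\delta\ge1-a(1+n/m)$. For every $k$, (Pow) and (Worst) imply*
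$$\delta\ge1-2\alpha-\alpha(k+1)n/m.\tag{2}$$

The proof is in Section C.1. With $k=0$ and $a=1/2$ we get $\delta\ge 1/2-n/(2m)$. The corresponding bound in Theorem 5.1 of [MR] is $\delta\ge1/2-(1+\alpha'^{-1/2})(n/m)^{1/3}$.

Since $\mathbb Ef(G)\le(m-k)/((n+1)\kappa)$, the value $\delta=0$ is attainable for $\eta=1$ once $n+1\ge m/(\alpha\kappa)$. By (2), it is not attainable when $n<(1-2\alpha)m/(\alpha\kappa)$. In this sense the rule of thumb of [MR] holds for all procedures, with a constant close to $1$ when $\alpha$ is small.

### 3.2 Order of the minimal sample size

Let $H(s)=s\log(1/(1-s))$.

**Theorem 3.2.** *Assume $\alpha+\delta\le1-\varepsilon_0$ for some $\varepsilon_0>0$. Then, up to factors depending only on $\varepsilon_0$,*
$$n_{\mathrm w}\asymp n_{\mathrm p}\asymp\frac{m}{\alpha(k+1)}\left(1+\frac{\log(1/\delta)}{H(\sigma)}\right).\tag{3}$$
*This order is attained by the procedure that rejects nothing with probability $\delta/2$ and otherwise applies $\widehat{\mathrm{BH}}_{\alpha/(1-\delta/2)}$. If $\eta\ge\delta$, it is also attained by $\widehat{\mathrm{BH}}_\alpha$.*

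The proof is in Section C.2. Neither procedure needs to know $k$. For $\eta,\delta\le1/2$, the order (3) is
$$\frac{m\log(1/\delta)}{\alpha(k+1)(\eta+\delta)^2}.$$
Some condition on $\alpha+\delta$ is needed. If $\alpha+\delta\ge1$, rejecting everything with probability $\alpha$ solves the problem without any data.

**Remark 3.3.** For $k\ge1$, [MR] use the class on which $\mathrm{BH}^*_{\alpha/2}$ makes at least $k$ true discoveries with probability at least $1-\beta$. The lower bounds in Theorems 3.1 and 3.2 only use distributions with at least $k$ alternatives such that $p_i=0$ a.s. They therefore hold on that class for every $\beta$. For $\eta\le1/2$, the proof of the upper bound in Theorem 3.2 gives failure probability at most $\beta+\delta$ on that class.

## 4 Optimal constants

### 4.1 Worst-case FDR control

For $r\ge0$, define
$$t_j(r)=\max\{t\le1:\mathrm{kl}(t,q_j)\le r\},\qquad \psi(r)=m\,\mathbb E\left[\frac{t_K(r)}{K}\right],\quad K=J_{\kappa,m-\kappa}(t(r)).$$
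By (9) below, $\psi(r)(m-k)/m$ is the FDR of the step-up procedure with critical values $t(r)$, applied to $k$ zeros and $m-k$ uniform null $p$-values. Hence $\psi$ is continuous and nondecreasing, and goes from $\psi(0)=\alpha'$ to $1$. Let $r^*$ be the smallest solution of
$$\psi(r^*)=\frac{\alpha}{1-\delta}.$$

**Theorem 4.1.** *Fix $\varepsilon_0>0$. Consider any sequence of parameters $(m,k,\alpha,\eta,\delta)$ such that $\delta\to0$, $\alpha+\delta\le1-\varepsilon_0$ and $\log(1/(1-\eta))=o(\log(1/\delta))$. Then*
$$n_{\mathrm w}\sim\frac{\log(1/\delta)}{r^*}.$$

The proof is in Section D.1. The parameters $m$, $k$ and $\alpha$ may be fixed or may vary arbitrarily. The condition on $\eta$ holds whenever $\eta$ stays away from $1$. The optimal procedure abstains with probability slightly below $\delta$. Otherwise it applies $\widehat{\mathrm{SU}}(c)$ with $c_j=\lceil nt_j(r)\rceil\mathbf 1\{j\ge k\}$, where $r$ is slightly below $r^*$.

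**Corollary 4.2.** *If in addition $\eta\to0$, then*
$$n_{\mathrm w}\sim\frac{2m\log(1/\delta)}{\alpha(\eta+\delta)^2}\left(\mathbb E\sqrt{\frac1{K_\alpha}-\frac\alpha m}\right)^2,$$
*where $K_\alpha$ is the number of rejections of BH at level $\alpha$ applied to $k+1$ zeros and $m-k-1$ independent uniform variables.*

The proof is in Section D.2. For $k=0$, identity (9) shows that $K_\alpha$ has the distribution described in Section 1.2.

### 4.2 Pointwise FDR control

For $\rho>0$, let $a_j(\rho)>\alpha'$ solve $jD(a_j,\alpha')=\rho$. As $j$ grows, $a_j$ decreases strictly to $\alpha'$ and $ja_j$ increases. Let $\rho_k$ be the unique solution of
$$\sum_{j\ge k_1}a_{k_1}(\rho)\,a_{k_1+1}(\rho)\cdots a_j(\rho)=\frac{\alpha}{1-\alpha}.\tag{4}$$
It exists for $\eta>0$, because the left side increases continuously from $\alpha'/(1-\alpha')$ to $\infty$.

**Theorem 4.3.** *Fix $\alpha,\eta\in(0,1)$, and let $\delta\to0$ and $m\to\infty$ at arbitrary rates.*

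*(i) If $k$ is fixed, then $n_{\mathrm p}\sim m\log(1/\delta)/\rho_k$.*

*(ii) If $k\to\infty$, then $n_{\mathrm p}\sim\log(1/\delta)/\mathrm{kl}(\alpha k/m,\alpha'k/m)$, and $\widehat{\mathrm{BH}}_\alpha$ attains this size.*

The proof is in Section D.3. The optimal procedure in (i) is a step-up procedure whose output is replaced, with a suitable probability, by the set of all hypotheses.

### 4.3 Consequences for the empirical BH procedure

**Proposition 4.4.** *(i) If $\eta=0$ and $\delta<1/e$, then $\widehat{\mathrm{BH}}_\alpha$ violates (Pow) for every $n$.*

*(ii) In the regime of Theorem 4.1, $\widehat{\mathrm{BH}}_\alpha$ satisfies (Pow) only if $n\ge(1-o(1))L/\mathrm{kl}(\bar\alpha k_1/m,q_{k_1})$.*

The proof is in Section D.4. At $\rho=k_1D(\alpha,\alpha')$ we have $a_{k_1}=\alpha>a_j$ for all $j>k_1$, so $\rho_k>k_1D(\alpha,\alpha')$. Therefore $\widehat{\mathrm{BH}}_\alpha$ never attains the constant of Theorem 4.3(i).

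As an example under (Worst), take $k=0$, $\eta\to0$, $\delta=o(\eta)$ and $m\to\infty$ with $\alpha$ fixed. By the formula of Finner and Roters (2001) for the BH count under the full null,
$$\mathbb P(K_\alpha=j)\to(1-\alpha)e^{-\alpha j}\frac{(\alpha j)^{j-1}}{(j-1)!}.$$
For $\alpha=0.2$ this gives $(\mathbb E K_\alpha^{-1/2})^2\approx0.77$ in the limit. The optimal procedure then needs at most about $77\%$ of the null samples needed by $\widehat{\mathrm{BH}}_\alpha$.

## 5 Conclusion and discussion

### 5.1 Summary

The order of the minimal NTS size is given by (3) throughout the nontrivial range, and is the same under both FDR requirements. The leading constant depends on the requirement. In general it is attained by nonlinear critical values.

These are worst-case statements over the model of [MR], in which the alternatives are arbitrary. Abstaining, or occasionally rejecting everything, is optimal for the stated criteria but need not be desirable in applications.

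### 5.2 Future work

We do not determine the exact finite-sample value of $n_{\mathrm w}$ for $\eta<1$. Theorem 4.3 does not give the constant of $n_{\mathrm p}$ when $m$ is bounded or $\eta\to0$. For $k\ge1$, the procedure of Theorem 4.1 uses the value of $k$, and its FDR guarantee is restricted to $\mathcal P^k$. It would also be interesting to know how the constants change when the alternatives are stochastically larger than the null.

## Appendix A. Auxiliary results on step-up procedures

In the appendices, $\lesssim$, $\asymp$ and the constants $C,\zeta>0$ depend only on $\varepsilon_0$, unless stated otherwise. For $0<q\le t$ we use the Chernoff bounds
$$\mathbb P(\mathrm{Bin}(n,q)\ge nt)\le e^{-nD(t,q)},\qquad \mathbb P(\mathrm{Bin}(n,q)\ge nt)\le e^{-n\,\mathrm{kl}(t,q)}\quad(t\le1).\tag{5}$$
Since $D(t,q)=\int_q^t\log(u/q)\,du$ and the logarithm is concave and increasing,
$$\tfrac12(t-q)\log(t/q)\le D(t,q)\le(t-q)\log(t/q).\tag{6}$$
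We write $\theta(t,q)=\log\frac{t(1-q)}{q(1-t)}$. This is the derivative of $\mathrm{kl}(t,q)$ in $t$.

### A.1 Empirical step-up procedures

**Lemma A.1.** *Let $\hat J=|\widehat{\mathrm{SU}}(c)|$.*

*(a) Given $X$ with $|\mathrm{BH}^*_{\alpha'}|=j\ge1$, the probability that $\mathrm{BH}^*_{\alpha'}\not\subseteq\widehat{\mathrm{SU}}(c)$ is at most $\mathbb P(\mathrm{Bin}(n,q_j)\ge c_j)$.*

*(b) Fix $i\in\mathcal H_0$. Let $B(u)$ be the number of values among $U_1,\dots,U_n,p_i$ that are $\le u$. Let $\hat K_i\ge1$ be the step-up count, for the critical values $c$, of the list $N'_i=0$, $N'_{i'}=B(p_{i'})$ for $i'\ne i$. Then $N_i$ is uniform on $\{1,\dots,n+1\}$ and independent of $\hat K_i$. If $N_i\le c_{\hat K_i}$, then $i$ is rejected and $\hat J=\hat K_i$. Otherwise $i$ is not rejected and $\hat J<\hat K_i$. In particular,*
$$\mathrm{FDR}(P,\widehat{\mathrm{SU}}(c))\le\sum_{i\in\mathcal H_0}\mathbb E\left[\frac{c_{\hat K_i}}{(n+1)\hat K_i}\right].\tag{7}$$

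*Proof.* (a) If fewer than $c_j$ of the $U_l$ are $\le q_j$, the $j$ oracle rejections all have $N_i\le c_j$. They are then rejected.

(b) The count $\hat K_i$ depends on $(U_1,\dots,U_n,p_i)$ only through the unordered set. Exchangeability gives the first claim.

We have $N'\le N$ coordinatewise, so $\hat J\le\hat K_i$. A coordinate at which $N'$ and $N$ differ has both values $\le N_i$. So if $N_i\le c_{\hat K_i}$, the two lists have the same coordinates $\le c_{\hat K_i}$. This gives $\hat J=\hat K_i$, and $i$ is rejected.

Otherwise $i$ is not rejected. The $\hat J$ rejected indices together with $i$ then have $N'\le c_{\hat J+1}$, so $\hat K_i\ge\hat J+1$. ∎

Inequality (7) recovers the known fact that $\widehat{\mathrm{BH}}_\alpha$ satisfies (Point).

### A.2 Oracle step-up procedures

For critical values $t$ in $[0,1]$ and $J=J_{s,v}(t)$, let
$$\Phi_{s,v}(t)=\mathbb E\left[\frac{J-s}{J\vee1}\right].\tag{8}$$
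This is nondecreasing in $v$ and in $t$. A uniform entry is rejected exactly when it is $\le t_K$, where $K$ is the count after replacing that entry by $0$, and in that case $J=K$. So for $v\geq 1$ and every function $w$,
$$\mathbb E\left[\frac{J-s}{J\vee1}\,w(J)\right]=v\,\mathbb E\left[w(K)\frac{t_K}{K}\right],\qquad K=J_{s+1,v-1}(t).\tag{9}$$

**Lemma A.2.** *Suppose that $t_j/j$ is nonincreasing, and that the critical values $t^-$ satisfy $(1-h)t_j\le t^-_j\le t_j$ for $j\ge\kappa$. Then*
$$0\le\mathbb E\left[\frac{\kappa}{J_{\kappa,v}(t^-)}-\frac{\kappa}{J_{\kappa,v}(t)}\right]\le h .$$

*Proof.* Indices below $\kappa$ play no role, and by monotonicity we may take $t^-=(1-h)t$. The expectation equals $\Phi_{\kappa,v}(t)-\Phi_{\kappa,v}(t^-)$. Lowering the critical values lowers $K$ in (9), so $\Phi_{\kappa,v}(t^-)\ge(1-h)\Phi_{\kappa,v}(t)$. ∎

### A.3 Kullback–Leibler critical values

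For $t=t(r)$, put
$$d_j=t_j-q_j,\qquad g_j=d_j/j,\qquad \theta_j=\theta(t_j,q_j),\qquad \Delta(r)=\psi(r)-\alpha'=m\,\mathbb E g_K,$$
with $K$ as in Section 4.1. Note that $\Delta(r^*)=\bar\alpha\sigma$.

By joint convexity of $\mathrm{kl}$, the function $(q,r)\mapsto\max\{t\le1:\mathrm{kl}(t,q)\le r\}$ is concave. Its values lie in $[q,1]$. Consequently:

- $t_j$ and $d_j/(1-q_j)$ are nondecreasing in $j$;
- $t_j/j$ and $g_j$ are nonincreasing in $j$;
- $t_j(r)/r$ is nonincreasing in $r$.

**Lemma A.3.** *Let $r>0$ and $\psi(r)\le1-\varepsilon_0/2$. Then:*

*(a) $t_m\le\psi(r)$ and $t_\kappa\lesssim\psi(r)\kappa/m$. Moreover $\mathbb E[\kappa/K]\ge\varepsilon_0/2$ and $\Delta(r)\asymp mg_\kappa$.*

*(b) For all $j$, $\ \theta_j\asymp\log(t_j/q_j)$, $\ r\asymp d_j\theta_j$, and $t_j\theta_j^2\lesssim r(1+\theta_j)$.*

*(c) For $\kappa\le i\le j$, $\ g_i-g_j\lesssim g_\kappa\sqrt{\kappa/i-\kappa/j}$.*

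*(d) For $\varepsilon\in(0,1)$, $\ \Delta((1-\varepsilon)r)\le(1-\zeta\varepsilon)\Delta(r)$.*

*Proof.* (a) We have $1-\mathbb E[\kappa/K]=\Phi_{\kappa,m-\kappa}(t)$, which is zero if $\kappa=m$. Otherwise it is at most $\psi(r)$ by (9), because one more zero increases the count and $t_j/j$ is nonincreasing. So $\mathbb E[\kappa/K]\ge\varepsilon_0/2$.

Next, $\psi(r)\ge t_m$ and $\psi(r)\ge m(t_\kappa/\kappa)\mathbb E[\kappa/K]$. Finally $d_K\ge(1-\alpha')d_\kappa$, so $(1-\alpha')g_\kappa\,\kappa/K\le g_K\le g_\kappa$. Taking expectations gives $\Delta(r)\asymp mg_\kappa$.

(b) By (a), $t_j\le1-\varepsilon_0/2$. Hence
$$r=\mathrm{kl}(t_j,q_j)=\int_{q_j}^{t_j}\frac{t_j-u}{u(1-u)}\,du\asymp D(t_j,q_j),\qquad \theta_j=\int_{q_j}^{t_j}\frac{du}{u(1-u)}\asymp\log\frac{t_j}{q_j}.$$
Now use (6), and the inequality $t_j\log(t_j/q_j)\le d_j(1+\log(t_j/q_j))$.

(c) Let $y_j=d_j/q_j=mg_j/\alpha'$. By (b), $r\asymp q_jy_j\log(1+y_j)$ for all $j$. Since $y_i\le y_\kappa$, concavity gives $\log(1+y_i)\ge(y_i/y_\kappa)\log(1+y_\kappa)$. Hence $iy_i^2\lesssim\kappa y_\kappa^2$, that is, $g_i\lesssim g_\kappa\sqrt{\kappa/i}$. The monotonicity of $d_j/(1-q_j)$ gives
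$$g_i-g_j\le g_i\left(1-\frac{i(1-q_j)}{j(1-q_i)}\right)=g_i\,\frac{1-i/j}{1-q_i}\lesssim g_i\sqrt{1-i/j}.$$
The two bounds together give (c).

(d) Let $t^-=t((1-\varepsilon)r)$. By convexity, $\varepsilon r\le(t_j-t_j^-)\theta_j$. By (b), $t_j-t^-_j\gtrsim\varepsilon d_j\gtrsim\varepsilon d_\kappa$ for $j\ge\kappa$.

Condition on $J_{k,m-k}(t)=j>k$ and on the rejected set. The $v=j-k$ rejected uniform entries are then i.i.d. uniform on $[0,t_j]$. Those above $t_j^-$ are not rejected under $t^-$. As $f$ is concave on the integers, the conditional mean decrease of the FDP is at least
$$v\big(f(v)-f(v-1)\big)(1-t_j^-/t_j)=f(v)\big(1-f(v-1)\big)(1-t^-_j/t_j).$$
By (9),
$$\Delta(r)-\Delta((1-\varepsilon)r)\ge m\,\mathbb E\left[\big(1-f(K-\kappa)\big)\frac{t_K-t^-_K}{K}\right]\gtrsim\varepsilon\, mg_\kappa\,\mathbb E\left[\big(1-f(K-\kappa)\big)\frac\kappa K\right].$$
By (a), it remains to bound the last expectation from below.

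If $k\ge1$, then $1-f(K-\kappa)=k/(K-1)\ge\kappa/(2K)$. Jensen's inequality and (a) give the bound.

If $k=0$, the expectation is $\mathbb P(K=1)$. Let $A=\min(m,\lceil4/\varepsilon_0\rceil)$. By (a), $\mathbb P(K\le A)\ge\varepsilon_0/4$. The events $\{K\le A\}$ and $\{\text{all } m-1\text{ uniform entries exceed }t_A\}$ are increasing, and together they imply $K=1$. Increasing events of independent variables are positively correlated (Harris' inequality), so
$$\mathbb P(K=1)\ge(\varepsilon_0/4)(1-t_A)^{m-1}\gtrsim1.$$
Here we used $t_A\le1-\varepsilon_0/2$ and $mt_A\le Amt_1\lesssim1$. ∎

## Appendix B. Auxiliary results for the lower bounds

### B.1 Reduction to ranks

A *rank procedure* is a randomized procedure whose conditional distribution depends only on the ordering of the $n+m$ observations.

**Lemma B.1.** *For every procedure $R$, there are a rank procedure $\bar R$ and a sequence of increasing homeomorphisms $\chi_M$ of $\mathbb R$ with the following property. For every $Z$ with a density on $[-1,1]^{n+m}$, $R(\chi_M(Z))$ converges in distribution to $\bar R(Z)$. Here $\chi_M$ acts coordinatewise.*

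*Proof.* Let $\nu=n+m$. For integers $b_1<\dots<b_\nu$ and a permutation $\pi$, let $\Lambda_b(\pi)$ be the distribution of $R(V)$ when $V$ is uniform on $\prod_i[b_{\pi(i)},b_{\pi(i)}+1/2]$. The arrays $\Lambda_b$ lie in a compact finite-dimensional set. Partition this set into finitely many pieces of diameter at most $1/M$. This colors the $\nu$-subsets of $\mathbb N$.

By Ramsey's theorem, there are integers $b_1<\dots<b_M$ all of whose $\nu$-subsets have the same color. Along a subsequence of $M$, their arrays converge uniformly to a single array $\Lambda$. Let $\bar R$ have distribution $\Lambda(\pi)$ when the vector of ranks is $\pi$.

Cut $[-1,1]$ into $M$ equal cells, and shrink each about its center by the factor $1-1/M$. This gives disjoint closed intervals $I_1<\dots<I_M$. Let $\chi_M$ map $I_l$ affinely onto $[b_l,b_l+1/2]$.

Any density on $[-1,1]^\nu$ is within $o(1)$ in $L^1$ of a mixture of uniform densities on boxes $I_{l_1}\times\dots\times I_{l_\nu}$ with distinct indices. If $Z$ is uniform on such a box, its ordering is constant, and the distributions of $R(\chi_M(Z))$ and $\bar R(Z)$ differ by $o(1)$, uniformly over the boxes. ∎

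Call $P$ *canonical* if $Y_l=-U_l$ with $U_l$ uniform on $[0,1]$, and $X_i=-x_i$ with $x_i$ having a density on $[-1,1]$. Then $p_i=x_i\vee0$. The maps $\chi_M$ change neither $\mathcal H_0$ nor the oracle $p$-values. So if $R$ satisfies (Pow), then $\bar R$ has the following two properties.

- **(R1)** Any of the FDR requirements above that holds for $R$ holds for $\bar R$ at the canonical distributions concerned.
- **(R2)** If $P$ is canonical and $|\mathcal H_1\cap\mathrm{BH}^*_{\alpha'}|\ge j\ge k$ a.s., then $\mathbb P(|\bar R\cap\mathcal H_1|<j)\le\delta$.

Averaging over permutations of the test indices preserves (R1) and (R2). We therefore take $\bar R$ to be permutation equivariant.

Let $\mathrm{DU}(s)$ be the canonical distribution in which $x_1,\dots,x_s$ are uniform on $[-1,-1/2]$ and the other $x_i$ are null. Note that $\mathrm{DU}(k)\in\mathcal P^k$.

### B.2 Change of measure

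**Lemma B.2.** *Assume (Pow). Fix $S\subseteq\{1,\dots,m\}$ and distinct numbers $x_i\in(-1,1)$, $i\in S$. Let the other $n'=n+m-|S|$ coordinates of $(U,x)$ be i.i.d. uniform on $[0,1]$. Let $j\ge k_1$ and $u\in[q_j,1)$, and suppose that at least $j$ of the fixed numbers are $<u$. Put $\beta=\mathbb P(|\bar R\cap S|<j)$.*

*(a) Either $\beta\le\delta$ or $\mathrm{kl}(\beta,\delta)\le n'\mathrm{kl}(u,q_j)$. In particular, $\beta\le\delta$ if $u=q_j$.*

*(b) If $n'\mathrm{kl}(u,q_j)\le(1-\varepsilon)L$, then*
$$\beta\le\delta^{\varepsilon/2}+\frac{4n'u\,\theta(u,q_j)^2}{\varepsilon^2L^2}.$$

*Proof.* Let $E=\{|\bar R\cap S|<j\}$. Under $\mathbb Q$, let the $n'$ random coordinates be i.i.d. with density $q_j/u$ on $[0,u]$ and $(1-q_j)/(1-u)$ on $(u,1]$. Let $\varphi$ be the increasing map that fixes $[-1,0]$ and $1$, sends $u$ to $q_j$, and is affine on $[0,u]$ and on $[u,1]$.

Applying $\varphi$ preserves the ordering. Under $\mathbb Q$ it makes the random coordinates uniform, and it puts $j$ of the fixed numbers below $q_j$. Replace each $\varphi(x_i)$, $i\in S$, by a uniform variable on a small interval around it. This gives a canonical distribution with $\mathcal H_1=S$, under which the oracle rejects at least $j$ alternatives. Applying (R2) and shrinking the intervals, we get $\mathbb Q(E)\le\delta$.

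Under $\mathbb P$, the variable $W=\log(d\mathbb P/d\mathbb Q)$ has mean $n'\mathrm{kl}(u,q_j)$ and variance $n'u(1-u)\theta(u,q_j)^2$. Part (a) follows from the data processing inequality. For (b), apply Chebyshev's inequality in
$$\mathbb P(E)\le e^{(1-\varepsilon/2)L}\,\mathbb Q(E)+\mathbb P\big(W>(1-\varepsilon/2)L\big).\qquad∎$$

**Lemma B.3.** *Assume (Pow) and (Worst), and let $r>0$. Suppose that $\mathbb P(|\bar R|\ge j\mid x)\ge\tau$ whenever $j\ge\kappa$ and $x\in(-1,1)^m$ has distinct coordinates, at least $j$ of which are $<t_j(r)$. Then*
$$(1-\delta)\alpha'+\tau\Delta(r)\le\alpha,\qquad\text{that is,}\qquad\tau\Delta(r)\le\alpha\sigma .$$

*Proof.* Work under $\mathrm{DU}(k)$. Let $J_0\le J$ be the step-up counts of $(p_i)$ for the critical values $q$ and $t(r)$. There are only $k$ alternatives, so the FDP of $\bar R$ is at least
$$f(J_0-k)\,\mathbf 1\{|\bar R|\ge J_0\}+\big(f(J-k)-f(J_0-k)\big)\mathbf 1\{|\bar R|\ge J\}.$$
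Condition on $x$. If $J_0>k$, the first indicator has mean at least $1-\delta$, by Lemma B.2(a) with $S=\{1,\dots,m\}$. If $J>k$, the second has mean at least $\tau$. By (9), the FDR is at least $\frac{m-k}{m}\big((1-\delta)\alpha'+\tau\Delta(r)\big)$. We conclude by (R1). ∎

## Appendix C. Proofs for Section 3

### C.1 Proof of Theorem 3.1

Work under $\mathrm{DU}(k)$, and realize $G$ as the number of null $x_i$ below all the $U_l$. Fix $g\ge1$. On $\{G\ge g\}$, condition on the identities and the order of the $g$ smallest null $x_i$. The ordering of the remaining uniform variables is still uniformly distributed.

The conditional distribution of the full ordering is thus that of a canonical distribution in which these $g$ coordinates are alternatives, supported on disjoint subintervals of $(-1/2,0)$. By (R2),
$$\mathbb P(|\bar R|\ge k+g)\ge(1-\delta)\,\mathbb P(G\ge g).$$
Therefore
$$a\ge\sum_{g\ge1}\big(f(g)-f(g-1)\big)\mathbb P(|\bar R|\ge k+g)\ge(1-\delta)\,\mathbb Ef(G).$$

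For $\eta=1$, reject $\{i:N_i=1\}$ with probability $1-\delta$, and nothing otherwise. This set a.s. contains the oracle set $\{i:p_i=0\}$, so (Pow) holds. On $\mathcal P^k$ it contains at least $k$ alternatives, and its number of nulls is stochastically at most $G$. So the FDR is at most $(1-\delta)\mathbb Ef(G)$.

For $k=0$, $\mathbb Ef(G)=m/(n+m)$. In general, with $v=m-k$,
$$\mathbb EG=\frac v{n+1},\qquad\mathbb E[G(G-1)]=\frac{2v(v-1)}{(n+1)(n+2)}.$$
By the Cauchy–Schwarz inequality,
$$\mathbb Ef(G)\ge\frac{(\mathbb EG)^2}{\mathbb E[G(G+k)]}\ge\frac{v}{(n+1)\kappa+2(v-1)}\ge\frac{v}{n\kappa+2m}.$$
Taking $a=\alpha v/m$ gives (2). ∎

### C.2 Proof of Theorem 3.2

**Upper bound.** Let $\pi\in[0,\delta/2]$. Abstain with probability $\pi$, and otherwise apply $\widehat{\mathrm{BH}}_{\alpha/(1-\pi)}$. By (7), this procedure satisfies (Point).

Put $s=1-(1-\eta)(1-\pi)$. For $j\ge k_1$, put
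$$y=\frac{n\alpha j}{(1-\pi)m}\ge \frac{n\alpha\kappa}{2m}.$$
Then $nq_j=(1-s)y$. If $y\ge2/s$, then $c_j\ge y-1\ge(1-s/2)y$. Since $1-s/2\ge\sqrt{1-s}$, (5) and (6) give
$$\mathbb P(\mathrm{Bin}(n,q_j)\ge c_j)\le e^{-yH(s)/8}.$$
By Lemma A.1(a), (Pow) holds as soon as
$$\frac{n\alpha\kappa}{2m}\ge\max\left(\frac2s,\frac{8\log(2/\delta)}{H(s)}\right).$$
The right side is $\lesssim1+L/H(s)$, because $L\ge\varepsilon_0$. Finally, $H(s)\asymp H(\sigma)$ if $\pi\in[\delta/4,\delta/2]$, and also if $\pi=0$ and $\eta\ge\delta$.

**Lower bound, first term.** Assume (Pow) and (Worst). If $\alpha\le\varepsilon_0/2$, then (2) gives $n\alpha\kappa/m\ge\varepsilon_0/2$.

If $\alpha>\varepsilon_0/2$, it suffices to bound $y=n\kappa/m$ from below. We may assume $y\le1/2$, so that $k\le m/2$. For an integer $A\ge1$, a union bound gives $\mathbb P(G<A\kappa)\le A\kappa n/(n+m-k)\le2Ay$. With (1),
$$(1-2Ay)\frac{A}{A+1}\le\mathbb Ef(G)\le\bar\alpha\le1-\varepsilon_0.$$
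The choice $A=\lceil2/\varepsilon_0\rceil$ gives $y\gtrsim1$.

**Lower bound, second term.** Let $\tau=1-\delta-\varepsilon_0/2\ge\alpha+\varepsilon_0/2$ and $r=\mathrm{kl}(1-\tau,\delta)/n$. By Pinsker's inequality and the definition of $\mathrm{kl}$,
$$nr\ge\max\big(\varepsilon_0^2/2,\ \varepsilon_0L/2-\log2\big)\gtrsim L.$$
Lemma B.2(a), with $S=\{1,\dots,m\}$ and $u$ slightly below $t_j(r)$, shows that Lemma B.3 applies. As $\tau\le1-\delta$, it gives $\psi(r)\le\alpha/\tau\le1-\varepsilon_0/2$. It also gives $\Delta(r)\lesssim\alpha\sigma$.

By Lemma A.3(a), $d_\kappa\lesssim\alpha\sigma\kappa/m$. Moreover $q_\kappa\ge(1-\sigma)\alpha\kappa/m$. By Lemma A.3(b),
$$\frac Ln\lesssim r\lesssim d_\kappa\log\left(1+\frac{d_\kappa}{q_\kappa}\right)\lesssim\frac{\alpha\kappa}{m}\,\sigma\log\left(1+\frac{C\sigma}{1-\sigma}\right)\lesssim\frac{\alpha\kappa}{m}H(\sigma).\qquad∎$$

## Appendix D. Proofs for Section 4

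### D.1 Proof of Theorem 4.1

Fix $\varepsilon\in(0,\varepsilon_0/2)$. We have $t(r^*/(1-\varepsilon))\le t(r^*)/(1-\varepsilon)$, the count $K$ increases with $r$, and $t_j/j$ is nonincreasing. So for $0<r\le r^*/(1-\varepsilon)$,
$$\psi(r)\le\frac{\bar\alpha}{1-\varepsilon}\le1-\frac{\varepsilon_0}2.$$
Lemma A.3 thus applies to all such $r$. It gives, uniformly in $j\ge\kappa$,
$$\theta_j\lesssim\log\frac{t_\kappa}{q_\kappa}\le\log\frac{C}{1-\eta}=o(L).\tag{10}$$

**Lower bound.** Suppose that, along a subsequence, (Pow) and (Worst) hold with $n\le(1-\varepsilon)^2L/r^*$. Let $r=r^*/(1-\varepsilon)$, so that $nr\le(1-\varepsilon)L$. By Lemma A.3(b) and (10), $nt_j\theta_j^2=o(L^2)$ uniformly in $j\ge\kappa$.

Lemma B.2(b), with $S=\{1,\dots,m\}$ and $u=t_j(r)$, shows that Lemma B.3 applies with $\tau=1-o(1)$. With Lemma A.3(d),
$$(1-o(1))\Delta(r)\le\alpha\sigma\le\Delta(r^*)\le(1-\zeta\varepsilon)\Delta(r).$$
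This is a contradiction, since $\Delta(r)>0$.

**Upper bound: power.** Now let
$$r=(1-\varepsilon)r^*,\qquad n=\lceil(1+\varepsilon)L/r\rceil,\qquad c_j=\lceil nt_j(r)\rceil\mathbf 1\{j\ge k\}.$$
Abstain with probability $\pi=\delta-\delta^{1+\varepsilon}$, and otherwise apply $\widehat{\mathrm{SU}}(c)$. By Lemma A.1(a) and (5), the failure probability on $\mathcal P^k$ is at most $\pi+e^{-nr}\le\delta$. By Lemma A.3(b) and (10),
$$nd_\kappa\gtrsim L/\theta_\kappa\to\infty.\tag{11}$$
In particular $n\to\infty$.

**Upper bound: FDR.** Let $P\in\mathcal P^k$ and $i\in\mathcal H_0$, and condition on the alternatives. With positive probability, all null $p$-values exceed $\alpha'$. Hence, a.s., there is $l\ge k$ such that $l$ alternatives have $p$-value $\le q_l$. If $k=0$ we take $l=0$.

Fix $h\in(0,1)$ and let $B$ be as in Lemma A.1. Let $\Omega$ be the event that

- $B(q_l)\le c_l$, if $l\ge1$, and
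- $B(u)\le(1+h/2)(n+1)u$ for all $u\in[(1-h)t_\kappa,1]$.

The process $B(u)/((n+1)u)$ is a reverse martingale with mean $1$. By (5), Kolmogorov's maximal inequality and (11),
$$\mathbb P(\Omega^c)\le e^{-nr}+\frac{4}{h^2(1-h)(n+1)t_\kappa}=o(1).$$

Build $K^-=J_{\kappa,m_0-1}((1-h)t)$ and $K^+=J_{\kappa,m_0-1}(t)$ from the null $p$-values other than $p_i$. We claim that $\hat K_i\ge K^-$ on $\Omega$, for $n$ large. The first condition gives $\hat K_i\ge l+1$. Suppose $j=K^->l+1$. Then $j-\kappa$ of the other nulls have $p$-value $\le(1-h)t_j$, and hence $N'\le nt_j\le c_j$. Together with $i$ and $k$ of the alternatives, they show that $\hat K_i\ge j$. This proves the claim.

The ratio $c_j/((n+1)j)$ vanishes for $j<k$. For $j\ge k_1$ it is at most $\alpha'/m+g_j+2/(n\kappa)$. Here $g_j\le g_{k_1}\lesssim g_\kappa$, and $1/(n\kappa)=o(g_\kappa)$ by (11). Using the claim, then Lemmas A.3(c) and A.2 with Jensen's inequality,
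$$\mathbb E\left[\frac{c_{\hat K_i}}{(n+1)\hat K_i}\right]\le\frac{\alpha'}m+\mathbb Eg_{K^-}+o(g_\kappa)\le\mathbb E\left[\frac{t_{K^+}}{K^+}\right]+\big(C\sqrt h+o(1)\big)g_\kappa .$$
These bounds are uniform in $P$ and $i$. By (9) and $m_0\le m-k$,
$$m_0\,\mathbb E[t_{K^+}/K^+]=\Phi_{k,m_0}(t)\le\Phi_{k,m-k}(t)=\frac{m-k}{m}\psi(r).$$
So (7) and Lemma A.3(a) give
$$\mathrm{FDR}(P,\widehat{\mathrm{SU}}(c))\le\frac{m-k}m\Big(\alpha'+\big(1+C\sqrt h+o(1)\big)\Delta(r)\Big).$$

By Lemma A.3(d), $\Delta(r)\le(1-\zeta\varepsilon)\bar\alpha\sigma$. Also $\alpha'=\bar\alpha(1-\sigma)$. For $h$ small enough, the last display is therefore eventually at most $\frac{m-k}m\bar\alpha(1-\zeta\varepsilon\sigma/2)$. Since $\delta\le\sigma$, we have $(1-\pi)\bar\alpha=\alpha(1+o(\sigma))$. Hence the procedure with abstention eventually satisfies (Worst). Letting $\varepsilon\to0$ completes the proof. ∎

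### D.2 Proof of Corollary 4.2

Take $r=r^*$. By Lemma A.3(a), $d_j/q_j\le mg_\kappa/\alpha'\lesssim\sigma\to0$ for $j\ge\kappa$. The integral formula for $\mathrm{kl}$ then gives $r\sim d_j^2/(2q_j(1-q_j))$, uniformly in $j\ge\kappa$. Therefore
$$\bar\alpha\sigma=m\,\mathbb Eg_K\sim\sqrt{2r\alpha m}\ \mathbb E\sqrt{1/K-\alpha/m}.$$
Compare both $K$ and $K_\alpha$ with $J_{\kappa,m-\kappa}(q)$, using the same uniform variables. Lemma A.2 gives $\mathbb E|\kappa/K-\kappa/K_\alpha|\to0$. Moreover,
$$\mathbb E\sqrt{\kappa/K-\alpha\kappa/m}\ge\sqrt{1-\alpha}\ \mathbb E[\kappa/K]\gtrsim1.$$
Since $|\sqrt y-\sqrt{y'}|\le\sqrt{|y-y'|}$, we may replace $K$ by $K_\alpha$. Solve for $r$ and use $\sigma\sim\eta+\delta$. ∎

### D.3 Proof of Theorem 4.3

In this proof, constants may depend on all the fixed quantities. In part (i), write $a_j=a_j(\rho)$ and $s_j=ja_j/m$, so that $D(s_j,q_j)=\rho/m$.

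**Lower bound in (i).** Fix $\rho>0$ and $\varepsilon\in(0,1/2)$. Suppose that, along a subsequence, (Pow) and (Point) hold with $n\le(1-2\varepsilon)mL/\rho$. We show that $\rho\le\rho_k$.

Fix an integer $A>k_1$. For $k_1\le j\le A$, let $S_j=\{1,\dots,j\}$. Let $\mathbb P_j$ be the canonical distribution with $x_i$ uniform on $[0,s_{i\vee k_1}]$ for $i\le j$, and uniform on $[s_A,1]$ for $i>j$.

We have $m\,\mathrm{kl}(s_j,q_j)\to\rho$ and $(n+m)s_j\theta(s_j,q_j)^2=O(L)$. So Lemma B.2(b) applies with $S=S_j$ and $u=s_j$. It shows that $\mathbb P(S_j\not\subseteq\bar R)\to0$ when $x_{j+1},\dots,x_m$ are null, uniformly over distinct $x_1,\dots,x_j<s_j$. The probability that these nulls all exceed $s_A$ is at least $(1-s_A)^m$, which is bounded away from $0$. Hence $\mathbb P_j(S_j\not\subseteq\bar R)\to0$.

Put
$$e_i=\frac{\mathbf 1\{i\in\bar R\}}{1\vee|\bar R|},\qquad w_j=\mathbb E_j\left[\frac{j\,\mathbf 1\{S_j\subseteq\bar R\}}{1\vee|\bar R|}\right]\in[0,1].$$
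Then $\mathbb E_je_j\ge w_j/j$. On $\{S_j\subseteq\bar R\}$ we have $\sum_{i>j}e_i=1-j/|\bar R|$. By equivariance,
$$m\,\mathbb E_je_{j+1}\ge1-w_j-o(1).$$

Now modify $\mathbb P_j$ by making $x_j$ uniform on $[0,1]$. Then $j$ is the only null, so (R1) gives $m\,\mathbb Ee_j\le\alpha$. Given $x_j\le s_j$, the distribution is $\mathbb P_j$. If $j>k_1$, then given $x_j>s_A$ it is $\mathbb P_{j-1}$. With the convention $w_{k_1-1}=1$, and since $s_A\to0$, we get
$$a_jw_j+1-w_{j-1}\le\alpha+o(1),\qquad k_1\le j\le A.$$
Iterating $w_{j-1}\ge1-\alpha+a_jw_j-o(1)$ and passing to the limit gives
$$1\ge(1-\alpha)\Big(1+\sum_{j=k_1}^{A-1}a_{k_1}\cdots a_j\Big).$$
Letting $A\to\infty$ and comparing with (4) yields $\rho\le\rho_k$.

**Upper bound in (i).** Fix $\rho<\rho_k$. Let $n=\lceil mL/\rho\rceil$ and $c_j=\lceil ns_j\rceil\mathbf 1\{j\ge k_1\}$. By Lemma A.1(a) and (5), any procedure that contains $\widehat{\mathrm{SU}}(c)$ satisfies (Pow).

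Choose $\varepsilon>0$ so small that, with $b_j=a_j+\varepsilon$,
$$\Sigma:=\sum_{j\ge k_1}b_{k_1}\cdots b_j<\frac\alpha{1-\alpha}.$$
Put $\alpha_1=\Sigma/(1+\Sigma)<\alpha$. Define $w_j=1$ for $j<k_1$, and
$$w_{j}=(1-\alpha_1)(1+b_{j+1}+b_{j+1}b_{j+2}+\cdots)\qquad\text{for }j\ge k_1.$$
The sequence $(w_j)$ is nonincreasing, lies in $(0,1]$, and does not depend on $m$ or $\delta$. It satisfies $w_{j-1}=1-\alpha_1+b_jw_j$ for $j\ge k_1$. Let $R$ equal $\widehat{\mathrm{SU}}(c)$ with probability $w_{\hat J}$, and $\{1,\dots,m\}$ otherwise.

Fix $i\in\mathcal H_0$, condition on $\hat K_i=j$, and let $y_j=\min(1,c_j/(n+1))$. By Lemma A.1(b), the conditional mean of $m\mathbf 1\{i\in R\}/(1\vee|R|)$ is at most
$$y_j\Big(\frac{mw_j}{j}+1-w_j\Big)+(1-y_j)(1-w_{j-1}).$$
This vanishes for $j<k_1$. Since $m/n\to0$, eventually $my_j/j\le b_j$ for all $j\ge k_1$. The expression is then at most
$$b_jw_j+1-w_{j-1}+y_j(w_{j-1}-w_j)=\alpha_1+y_j(w_{j-1}-w_j).$$
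We have $y_j\le\min(1,b_{k_1}j/m)$, and $w_{j-1}-w_j\to0$ as $j\to\infty$. So the last term tends to $0$ uniformly in $j$ as $m\to\infty$. Hence (Point) eventually holds.

**Upper bound in (ii).** The function $(a,y)\mapsto\mathrm{kl}(ay,\alpha'y)/y$ extends to a continuous positive function on $(\alpha',1)\times[0,1]$. It is therefore enough to prove both bounds of (ii) with $\mathrm{kl}(\alpha_1k/m,q_k)$ in the denominator, for a fixed $\alpha_1$ arbitrarily close to $\alpha$.

Let $\alpha'<\alpha_1<\alpha$ and $n\ge L/\mathrm{kl}(\alpha_1k/m,q_k)$. Then $nk/m\to\infty$, so eventually $\lfloor(n+1)\alpha j/m\rfloor\ge n\alpha_1j/m$ for all $j\ge k$. By convexity, $\mathrm{kl}(\alpha_1j/m,q_j)$ is nondecreasing in $j$. Lemma A.1(a) and (5) show that $\widehat{\mathrm{BH}}_\alpha$ satisfies (Pow).

**Lower bound in (ii).** Let $\alpha<\alpha_1<1$ and $u=\alpha_1k/m$. Suppose that, along a subsequence, (Pow) and (Point) hold with $n\le(1-\varepsilon)L/\mathrm{kl}(u,q_k)$. Then $nu=O(L)$ and $\theta(u,q_k)=O(1)$.

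If $j\ge k$ coordinates of $x$ are below $u$, then $\mathbb P(|\bar R|\ge j\mid x)\ge1-o(1)$, uniformly. This follows from Lemma B.2(b) when $q_j<u$, and from Lemma B.2(a) otherwise.

Under $\mathrm{DU}(s)$ with $s<m$, let $V\sim\mathrm{Bin}(m-s,u)$ count the nulls below $u$. By (R1),
$$\alpha\frac{m-s}m\ge(1-o(1))\,\mathbb E\left[\frac{V\,\mathbf 1\{s+V\ge k\}}{1\vee(s+V)}\right]=(1-o(1))(m-s)\,u\;\mathbb E\left[\frac{\mathbf 1\{T\ge k\}}{T}\right],$$
where $T=s+1+\mathrm{Bin}(m-s-1,u)$.

As $s$ goes from $0$ to $m-1$, $\mathbb ET$ increases by steps smaller than $1$, from at most $1+\alpha_1k$ to $m$. Take the smallest $s$ with $\mathbb ET\ge\min(m,k+k^{2/3})$. Then either $T=m\le k+k^{2/3}$, or $\mathbb ET=k+k^{2/3}+O(1)$ and $\mathrm{Var}\,T\le k$. In both cases $\mathbb E[k\mathbf 1\{T\ge k\}/T]\to1$. This gives $\alpha\ge\alpha_1$, a contradiction. ∎

### D.4 Proof of Proposition 4.4

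Let $j=k_1$ and $c=\lfloor(n+1)\alpha j/m\rfloor$. Take $j$ alternatives with $p$-values in $(q_j-\varepsilon,q_j)$, and $m-j$ alternatives with $p$-value $1$. This distribution is in $\mathcal P^k$. If at least $c$ of the $U_l$ are below $q_j-\varepsilon$, then $\widehat{\mathrm{BH}}_\alpha$ rejects nothing. Letting $\varepsilon\to0$, we see that (Pow) implies
$$\mathbb P(\mathrm{Bin}(n,q_j)\ge c)\le\delta.\tag{12}$$

(i) If $c=0$, the left side of (12) is $1$. Otherwise it equals $\mathbb P(U_{(c)}\le q_j)$, where $U_{(c)}$ is the $c$-th smallest $U_l$. For $\eta=0$ we have $q_j\ge c/(n+1)=\mathbb EU_{(c)}$. A variable with a log-concave density lies below its mean with probability at least $1/e$ (Grünbaum's inequality; see Lovász and Vempala, 2007). This applies to $U_{(c)}$ and proves (i).

(ii) By (12), the test that rejects when $N_1\le c$ satisfies (Pow) and (Worst) in the problem with one hypothesis, $k=0$ and level $\alpha j/m$. In that problem $r^*=\mathrm{kl}(\bar\alpha j/m,q_j)$. Apply Theorem 4.1. ∎

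**Remark D.1.** External randomization is not needed in Theorems 3.2, 4.1 and 4.3. The rank of $Y_1$ within the NTS is uniform on $\{1,\dots,n\}$, and is independent of $X$ and of the unordered NTS. It can serve as the coin, once probabilities are rounded down to multiples of $1/n$.

- In Section C.2 a coin is needed only if $\eta<\delta$. A sample size of order (3) can then be taken $\ge4/\delta$, so the rounded $\pi$ lies in $[\delta/4,\delta/2]$.
- In Section D.1, $1/n=o(\sigma)$ by (11) and $d_\kappa\lesssim\sigma$.
- In Section D.3, the error $O(1/n)$ is absorbed by $\alpha-\alpha_1$.
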